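\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\leftarrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BPL}{\mathsf{BPL}}

\title{Certified Hardness vs.\ Randomness for Log-Space\\ with Reusable Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a language $\cL$ in linear space and a constant $\eps>0$, and let $\cA$ be the assumption that $\cL$ needs circuits of size $2^{\eps n}$ at every input length $n$. Pyne, Raz and Zhan converted every randomized logspace algorithm that reads its random bits once into a deterministic logspace algorithm that, on each input, prints either
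\begin{enumerate}
\item the correct answer, or
\item a circuit that refutes $\cA$.
\end{enumerate}
For read-once algorithms, the recently announced proof of $\mathsf{L}=\BPL$ makes the second outcome unnecessary.

We prove their theorem, with the same assumption and conclusion, for algorithms that reuse their random bits and are not known to have a simulation in $\BPL$. The algorithm may have any constant number of two-way heads on the random tape, moving according to the bits they see, provided that each cell is visited a constant number of times. The theorem also holds for oblivious random access with a constant number of reads per bit.

With no hardness assumption, we show that these algorithms can be simulated in deterministic polynomial time, and that an explicit generator with polylogarithmic seed length fools them.
\end{abstract}

\section{Introduction}

Pyne, Raz and Zhan~\cite{PRZ23} showed that a derandomization of logspace need not take its hardness assumption on trust. Their algorithm tests a candidate pseudorandom generator against the computation at hand. If the test passes, the answer is correct. If it fails, the algorithm turns the failure into a small circuit for the supposedly hard language.

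Two recent results change the status of that theorem. OpenAI~\cite{Ope26} announced that $\mathsf{L}=\BPL$. Cheng, Huang and Wu~\cite{CHW26} then showed that one two-way head, visiting each cell of the random tape a constant number of times, adds no power to $\BPL$. Given these results, such algorithms need no hardness assumption at all.

The assumption gives more than $\mathsf{L}=\BPL$, however. It derandomizes logspace algorithms with unrestricted access to their random bits~\cite{KM02}, and one can ask how much of this stronger conclusion can be certified. The test of~\cite{PRZ23} does not apply, since it relies on the current state being the only link between past random bits and the rest of the computation.

We call a polynomial-time logspace algorithm with read-only randomness \emph{bounded-read} if, for some constant $k$, it is of one of the following kinds.
\begin{enumerate}[label=(\alph*)]
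\item \emph{Multi-head.} It has a constant number of two-way heads on one or more random tapes. A head moves by at most one cell per step, and its moves may depend on everything read so far. In every computation each cell is visited at most $k$ times, where a visit is the arrival or initial placement of a head.
\item \emph{Oblivious random access.} It queries random bits by address. The sequence of addresses may depend on the input but not on the random bits, and contains each address at most $k$ times.
\end{enumerate}
One head moving to the right gives $\BPL$, and one two-way head gives the model of~\cite{INW94,CHW26}. Our main result covers every constant number of heads.

\begin{theorem}\label{thm:main}
Fix a language $\cL$ in deterministic linear space and a constant $\eps>0$. Suppose that a bounded-read algorithm $R$ computes $f:\zo^*\to\zo$ with error at most $1/3$. Then one can explicitly construct a deterministic logspace algorithm $D$ whose output on every $x\in\zo^n$ is either
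\begin{enumerate}
\item the value $f(x)$, or
\item a circuit of size less than $2^{\eps n'}$ that decides $\cL$ on all inputs of some length $n'=\Theta(\log n)$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{PRZ23} is the case of a single one-way head. We know of no simulation of either (a) or (b) in $\BPL$, and our proofs do not use~\cite{Ope26}.

The proof starts from a hybrid argument. Let $Z$ be the list of outputs of a candidate generator. Replace the bits of a sample from $Z$ by uniform bits, one at a time, in the order in which the program first reads them. Just before bit $t$ is read, the state $u$ depends only on the earlier, uniform bits $x$. The error of this step is governed by $\Delta_u(x)$, the correlation over $Z$ between bit $t$ and the outcome of the computation from $u$. For a read-once program, $\Delta_u$ is a number and can be checked. In our setting it depends on $x$, which takes exponentially many values. But it suffices to bound $\E_x[\Delta_u(x)^2]$, and the square is a signed average of products of two copies of the program, each with one read of $x$ fewer. So we check $\Delta_u(x)$ only for $x\in Z$, and verify recursively that $Z$ fools these products.

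For adaptive heads this is not yet an induction. The two copies see different samples and move their heads differently, so they have no common order of first reads, and treating one copy doubles the other. Our main technical step makes this process stop after constantly many doublings. We guess a variable that each copy leaves unread until the end, and use it to build orders that all later duplicates of that copy can share. A second difficulty is that the copies run on bits inconsistent with their past, where the bound on visits may fail. We restore a bound with a logspace monitor.

The same decomposition gives two unconditional results.

\begin{theorem}\label{thm:poly}
For every bounded-read algorithm $R$, the probability that $R$ accepts $x$ can be computed to within $\pm\theta$ in deterministic time polynomial in $|x|$ and $1/\theta$.
\end{theorem}

\begin{theorem}[Informal; see Theorem~\ref{thm:prg}]\label{thm:prgintro}
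Every bounded-read algorithm is fooled, with inverse-polynomial error, by an explicit generator with polylogarithmic seed length. In particular, it has a deterministic simulation in polylogarithmic space.
\end{theorem}

We fall short of two stronger statements. We do not obtain an unconditional simulation in logarithmic space, and we do not handle random access in which the addresses depend arbitrarily on the random bits. Also, our constants grow like a tower of exponentials in the numbers of heads and visits.

\subsection{Related Work}

Tests that certify a sample against a read-once program appear in~\cite{Nis93,CH22,PRZ23}. Ours checks estimates of acceptance probabilities from intermediate states, in the spirit of the local consistency tests of Cheng and Hoza~\cite{CH22} and the predictors of Doron, Pyne and Tell~\cite{DPT24}. Li, Pyne and Tell~\cite{LPT24} studied the passage from distinguishers to predictors in general. They derandomized it for certain tests beyond read-once programs, and showed that doing so for all circuits is equivalent to general derandomization. See~\cite{PT26} for a survey. The last stage of our proof uses the deterministic hardness amplification of~\cite{PRZ23} unchanged.

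For one two-way head, Impagliazzo, Nisan and Wigderson~\cite{INW94} gave a generator with seed length $O(\log^2 n)$. Before~\cite{CHW26}, Cheng and Wu~\cite{CW26} gave a simulation in polynomial time and space $O(\log^2 n)$. For oblivious read-$k$ programs with a known reading sequence, Gurjar and Volk~\cite{GV20} obtained seed length $\widetilde O(n^{1-1/2^{k-1}})$; see~\cite{CHW26} for a pointer to an improvement by Doron and Lang. Gurjar and Volk also note that some read-twice sequences force a single head to visit a cell $\Omega(n)$ times, however the tape is arranged. We know of no earlier result like Theorems~\ref{thm:main}--\ref{thm:prgintro} for several adaptive heads.

Removing a factor by Cauchy--Schwarz, at the price of doubling the others, is the method of Babai, Nisan and Szegedy~\cite{BNS92}. Our bookkeeping of the copies resembles Bergelson's PET induction~\cite{Ber87}. The generator of Theorem~\ref{thm:prgintro} is a recursive use of the construction and Fourier decomposition of Forbes and Kelley~\cite{FK18}.

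\section{Preliminaries}

For $x,z\in\zo^n$ and $A\subseteq[n]$, the string $x[A\la z]$ agrees with $z$ on $A$ and with $x$ elsewhere. For a function $\Phi$ on $\zo^n$, put $\Phi|_{A\la z}(x)=\Phi(x[A\la z])$. We write $\E[\Phi]$ for the average over $\zo^n$, and $\E_Z[\Phi]$ for the average over a multiset $Z$.

\begin{definition}
A \emph{branching program} $B$ on a variable set $X\subseteq[n]$ is a directed acyclic graph of states, with a start state and with sinks labeled $0$ or $1$. Every other state either reads a variable of $X$ and has two outgoing edges labeled $0$ and $1$, or is idle and has one outgoing edge. We write $B(x)$ for the label reached on input $x$, and $B_v$ for the program started at $v$.

The restriction $B|_{A\la z}$ has variable set $X\setminus A$. Each state reading some $i\in A$ becomes idle and keeps the edge labeled $z_i$. If the start state is such a state, we move the start one step along that edge.
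\end{definition}

A \emph{path} is any directed path, whether or not some input follows it. It reads the variables of the states that it leaves. A state is \emph{reachable} if a path leads to it from the start. All our results are proved for the following class.

\begin{definition}
A program is \emph{$c$-local} if it comes with a linear order $<_v$ on $X$ for each state $v$, such that the variables read by any path from a reachable state $v$ form a union of at most $c$ intervals of $<_v$. It is a \emph{$(k,c)$-program} if, in addition, every path from the start reads each variable at most $k$ times.
\end{definition}

\begin{proposition}\label{prop:machines}
For every bounded-read algorithm $R$ there are constants $k',c$ and a logspace algorithm that maps an input $x$ to a $(k',c)$-program computing the output of $R$ on $x$ as a function of the random bits.
\end{proposition}

We prove this in Section~\ref{sec:monitor}. The description of a $(k,c)$-program includes its orders and $n$ in unary. We assume $n\ge2$, and $N$ denotes an upper bound on the length of the description.

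\section{Certified Derandomization with Repeated Reads}

We first state a decomposition theorem for $(k,c)$-programs. From it we derive a verifier that either certifies a generator or predicts one of its bits. We then convert the predictor into a circuit for $\cL$.

\subsection{Decomposition Schemes}

An \emph{instance} $I$ is a string containing $n$ in unary, a depth $j\ge0$, a list of branching programs called its \emph{factors}, and possibly further data. It describes the product $\Phi_I:\zo^n\to\zo$ of its factors. For a list $C=(i_1,\dots,i_q)$ of distinct variables, write $C_t=\{i_t,\dots,i_q\}$ and $C_{q+1}=\emptyset$.

\begin{definition}\label{def:scheme}
A \emph{decomposition scheme} declares some instances \emph{valid}. Valid instances of depth $0$ describe constant functions. Every instance $I$ of depth $j\ge1$, valid or not, is processed in logspace by a step of one of two kinds, whose children have depth $j-1$.
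\begin{description}
\item[Sum.] The step produces children $I_1,\dots,I_m$. If $I$ is valid, then they are valid and $\Phi_I=\sum_a\Phi_{I_a}$.
\item[Cut.] The step produces a list $C=(i_1,\dots,i_q)$ and products of branching programs $F_{t,u}$, for $t\in[q]$ and $u$ in an index set. Given also $t,u$ and $z,z'\in\zo^n$, it produces children $I[z]$ and $I[t,u,z,z']$ with
\[
\Phi_{I[z]}=\Phi_I|_{C\la z},\qquad
\Phi_{I[t,u,z,z']}=F_{t,u}|_{C_t\la z}\cdot F_{t,u}|_{C_t\la z'}.
\]
If $I$ is valid, then for each $t$ there is a map $u_t$ on $\zo^n$, not depending on the variables in $C_t$, such that
\[
\Phi_I(x)=F_{t,u_t(x)}(x)\quad\text{for all }x.
\]
In this case every $I[z]$ is valid, and so is every $I[t,u,z,z']$ with $u$ in the image of $u_t$.
\end{description}
\end{definition}

Our algorithms never need to decide whether an instance is valid.

\begin{theorem}\label{thm:decomp}
For all constants $k,c$ there are a constant $d$ and a decomposition scheme in which every $(k,c)$-program is a valid instance of depth $d$.
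\end{theorem}

The proof occupies Section~\ref{sec:decomp}. Logspace algorithms have polynomially long outputs, and $d$ is constant. Hence we can fix $M=N^{O(1)}$, with $M\ge N$, that bounds the length of every descendant of the program, the length of every $F_{t,u}$, and the number of summands or indices $u$ in every step.

The next lemma bounds the error of sampling the variables in a cut. Let $z^{t,b}$ be $z$ with coordinate $i_t$ set to $b$. For a multiset $Z$ of strings in $\zo^n$, define
\[
\Delta_{t,u,b}(x)=\E_{z\la Z}\Big[(-1)^{z_{i_t}}F_{t,u}\big(x[C_t\la z^{t,b}]\big)\Big].
\]
Expanding the square gives
\begin{equation}\label{eq:square}
\Delta_{t,u,b}(x)^2=\E_{z,z'\la Z}\Big[(-1)^{z_{i_t}+z'_{i_t}}\,\Phi_{I[t,u,z^{t,b},(z')^{t,b}]}(x)\Big].
\end{equation}

\begin{lemma}\label{lem:hybrid}
If a valid instance $I$ is processed by a cut, then for every $Z$,
\[
\Big|\E[\Phi_I]-\E_{z\la Z}\E[\Phi_{I[z]}]\Big|\le M^2\max_{t,u,b}\sqrt{\E[\Delta_{t,u,b}^2]},
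\]
where $u$ ranges over the image of $u_t$, and an empty maximum is $0$.
\end{lemma}
\begin{proof}
Let $H_t=\E_x\E_{z\la Z}[\Phi_I(x[C_t\la z])]$, with $x$ uniform. The left side is $|H_{q+1}-H_1|$. Put
\begin{equation}\label{eq:phi}
\phi_{t,b}(x,z)=\Phi_I\big(x[C_t\la z^{t,b}]\big).
\end{equation}
The hybrids $H_t$ and $H_{t+1}$ differ only in whether coordinate $i_t$ equals $z_{i_t}$ or is uniform. Since $u_t$ ignores $C_t$, we have $\phi_{t,b}(x,z)=F_{t,u_t(x)}(x[C_t\la z^{t,b}])$. Therefore
\[
H_t-H_{t+1}=\tfrac12\E_{x,z}\big[(-1)^{z_{i_t}}(\phi_{t,0}-\phi_{t,1})\big]
=\tfrac12\E_x\big[\Delta_{t,u_t(x),0}(x)-\Delta_{t,u_t(x),1}(x)\big].
\]
Its absolute value is at most $\frac12\sum_{u,b}\E|\Delta_{t,u,b}|$, with $u$ in the image of $u_t$. Apply Cauchy--Schwarz to each term, and sum over the at most $M$ values of $t$.
\end{proof}

\subsection{Verifying a Generator}

\begin{theorem}\label{thm:verify}
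For all constants $k,c$ there are a constant $a\ge1$ and a deterministic algorithm with the following property. Given $1^N$, a $(k,c)$-program $B$, and oracle access to $G:\zo^s\to\zo^n$, it runs in space $O(s+\log N)$ and either
\begin{enumerate}
\item correctly confirms that $|\E[B]-\E_y[B(G(y))]|\le1/N$, or
\item outputs $i\in[n]$ and a branching program $T$ of size at most $N^a$ that does not read variable $i$, such that $\Pr_y[T(G(y))=G(y)_i]>1/2+N^{-a}$.
\end{enumerate}
\end{theorem}

The size and advantage of $T$ do not depend on $s$. This lets us choose the generator afterwards.

\begin{proof}
Let $Z$ be the multiset of outputs of $G$, and let $\eta=(16M^5)^{-2^d}$. The \emph{bias at $i$} of a function $\psi$ is $|\E_{z\la Z}[(-1)^{z_i}\psi(z)]|$. We run the following procedure $\textsc{Test}(I)$ on $B$.
\begin{itemize}
\item At depth $0$, do nothing.
\item At a sum, run $\textsc{Test}$ on every child.
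\item At a cut, for all $t,u,b$ and all $w\in Z$, check that each of the functions
\[
z\mapsto F_{t,u}\big(w[C_t\la z^{t,b}]\big),\qquad z\mapsto\phi_{t,b}(w,z),\qquad z\mapsto\phi_{t,b}(z,w)
\]
has bias at most $\eta$ at $i_t$, where $\phi_{t,b}$ is defined in~\eqref{eq:phi}. Then run $\textsc{Test}$ on $I[z]$ and $I[t,u,z^{t,b},(z')^{t,b}]$, for all $t,u,b$ and all $z,z'\in Z$.
\end{itemize}
Each level of the recursion stores a constant number of seeds, indices and counters. The current instance is recomputed on demand by composing at most $d$ logspace maps. The space is therefore $O(s+\log N)$.

\emph{Suppose a check fails}, for a function $\psi$ at a coordinate $i$. Whether or not the instance is valid, $\psi$ is a product of restricted programs that do not read variable $i$. Running them in sequence gives one such program of size $O(M)$. Since $2\psi=1-(-1)^\psi$, one of $|\E_Z[(-1)^{z_i}]|$ and $|\E_Z[(-1)^{z_i+\psi(z)}]|$ exceeds $\eta$. So one of $0,1,\psi,1-\psi$ agrees with $z_i$ with probability more than $1/2+\eta/2$. We find it and output it. This gives the second outcome for a large enough constant $a$.

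\emph{Suppose all checks pass.} Let $\delta_j=16M^4\eta^{2^{-j}}$. Then $\eta\le\delta_j\le1/M$ for $0\le j\le d$, and $\delta_j=4M^2\sqrt{\delta_{j-1}}$. We show by induction that every valid instance $I$ of depth $j$ on which $\textsc{Test}$ runs satisfies
\[
\big|\E[\Phi_I]-\E_Z[\Phi_I]\big|\le\delta_j.
\]
At depth $0$ the error is zero, and at a sum it is at most $M\delta_{j-1}\le\delta_j$. At a cut we make three comparisons.

First, the checks on $F_{t,u}$ say that $|\Delta_{t,u,b}(w)|\le\eta$ for every $w\in Z$. For $u$ in the image of $u_t$, the instances in~\eqref{eq:square} are valid and were tested. By induction,
\[
\E[\Delta_{t,u,b}^2]\le\E_Z[\Delta_{t,u,b}^2]+\delta_{j-1}\le2\delta_{j-1}.
\]
Lemma~\ref{lem:hybrid} now shows that $\E[\Phi_I]$ is within $M^2\sqrt{2\delta_{j-1}}$ of $\E_{z\la Z}\E[\Phi_{I[z]}]$.

Second, let $H'_t=\E_{x,z\la Z}[\Phi_I(x[C_t\la z])]$. By induction on the instances $I[z]$, the quantity $\E_{z\la Z}\E[\Phi_{I[z]}]$ is within $\delta_{j-1}$ of $H'_1$.

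Third, we have
\[
H'_t-H'_{t+1}=\tfrac12\E_{x,z\la Z}\Big[\big((-1)^{z_{i_t}}-(-1)^{x_{i_t}}\big)\big(\phi_{t,0}(x,z)-\phi_{t,1}(x,z)\big)\Big].
\]
The checks on $\phi_{t,b}$ bound each of the four terms of the expectation by $\eta$. Hence $H'_1$ is within $2M\eta$ of $H'_{q+1}=\E_Z[\Phi_I]$.

The total error is at most $(\sqrt2M^2+1+2M)\sqrt{\delta_{j-1}}\le\delta_j$. This completes the induction, and $\delta_d\le1/N$ gives the first outcome.
\end{proof}

\subsection{From a Predictor to a Refuting Circuit}

We use two published results.

\begin{proposition}[{\cite[Lemmas 4.6, 4.10 and 4.13]{PRZ23}}]\label{prop:amp}
For $\cL$ in linear space and $\eps>0$, there are $\delta>0$ and functions $g_m:\zo^{\ell}\to\zo$, with $\ell=\Theta(m)$ and computable in space $O(m)$, such that the following holds for all large $m$. Given a circuit of size at most $2^{\delta m}$ that can be evaluated in space $O(m)$ and agrees with $g_m$ on more than a $1/2+2^{-\delta m}$ fraction of inputs, a deterministic $O(m)$-space algorithm prints a circuit of size less than $2^{\eps m}$ that decides $\cL$ on $\zo^m$.
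\end{proposition}

This is the composition of the three cited lemmas. They enlarge the circuit by factors of $m^{O(1)}$, $2^{O(\gamma m)}$ and $(m2^{\delta m})^{O(1)}$, where $\gamma$ is the parameter of their XOR lemma. One chooses $\gamma$ small in terms of $\eps$, and then $\delta$ small in terms of $\gamma$.

\begin{proposition}[{\cite{KM02}; see \cite[Proposition 4.5]{PRZ23}}]\label{prop:design}
For every $\rho>0$ there is $\beta>0$ such that, for all large $\ell$, one can list in space $O(\ell)$ at least $2^{\beta\ell}$ subsets of a universe of size $O(\ell)$, each of size $\ell$, with pairwise intersections of size at most $\rho\ell$.
\end{proposition}

Our predictor may read coordinates on both sides of the one it predicts. The Nisan--Wigderson argument~\cite{NW94} allows this.

\begin{lemma}\label{lem:recon}
Fix $\cL$ and $\eps$ as above. For all large $W$ there is a generator $G:\zo^{O(\log W)}\to\zo^W$, computable in space $O(\log W)$, with the following property. Given $i$ and a program $T$ of size at most $W$ that does not read variable $i$ and satisfies $\Pr_y[T(G(y))=G(y)_i]>1/2+1/W$, one can print in space $O(\log W)$ a circuit of size less than $2^{\eps m}$ for $\cL$ on $\zo^m$, where $m=\Theta(\log W)$.
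\end{lemma}
\begin{proof}
Choose a constant $\rho$ with $\rho\ell\le\delta m/2$. Then choose $m=\Theta(\log W)$ with $2^{\beta\ell}\ge W$ and $2^{\delta m/2}\ge W^2$. Let $S_1,\dots,S_W$ be sets from Proposition~\ref{prop:design}, and put $G(y)_j=g_m(y|_{S_j})$.

Some fixing of $y$ outside $S_i$ preserves the advantage of $T$, and we find one by enumeration. Each $G(y)_j$ with $j\ne i$ then depends on at most $\delta m/2$ bits, so we can print its table as a circuit of size $O(m2^{\delta m/2})$. Feeding these into a circuit of size $O(W)$ for $T$ gives a circuit of size at most $2^{\delta m}$. It agrees with $g_m$ on more than a $1/2+2^{-\delta m}$ fraction of inputs. It can be evaluated in space $O(m)$ by running $T$ and computing $g_m$ on demand. Now apply Proposition~\ref{prop:amp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On input $x$, form the program $B$ of Proposition~\ref{prop:machines}. Let $N$ be a fixed polynomial in $|x|$ that bounds its description and is always at least a large constant. Take the generator of Lemma~\ref{lem:recon} with $W=N^a$, truncated to the variables of $B$, and run the verifier of Theorem~\ref{thm:verify}. If it confirms, output the majority value of $B(G(y))$. This equals $f(x)$ because $1/3+1/N<1/2$. Otherwise, pass the predictor to Lemma~\ref{lem:recon} and output the resulting circuit. We have composed a constant number of logspace algorithms.
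\end{proof}

\section{Decomposing Adaptive Programs}\label{sec:decomp}

We prove Proposition~\ref{prop:machines} and then Theorem~\ref{thm:decomp}. The decomposition uses three operations.
\begin{enumerate}[label=(\roman*)]
\item Record which variables are still unread. They form a bounded number of intervals.
\item Guess a variable that stays unread until the end, and split the order there into two lists.
\item Cut along each list, which lowers its number of intervals by one.
\end{enumerate}
When no interval remains, the read bound has dropped by one.

\subsection{Enforcing the Bound on Visits}\label{sec:monitor}

A multi-head algorithm promises few visits only in actual computations, while a $(k,c)$-program needs a bound on every path. There is no room to count all visits, but an approximate count suffices. The next lemma builds on the observation, also used in~\cite{CHW26}, that a cell which may not be visited again confines the head to one side.

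\begin{lemma}\label{lem:monitor}
For every constant $j\ge1$ there is a deterministic procedure $\cM_j$ with $O(\log n)$ bits of memory that reads a walk $p_1,p_2,\ldots\in[n]$, with $|p_{a+1}-p_a|=1$, and may stop after any position, such that:
\begin{enumerate}
\item if it stops, the last position has occurred at least $j$ times;
\item no cell occurs more than $3^{j-1}$ times among the positions it reads.
\end{enumerate}
\end{lemma}
\begin{proof}
The procedure $\cM_1$ stops after $p_1$. The procedure $\cM_{j+1}$ runs $\cM_j$, restarting it at the next position whenever it stops. This divides the walk into phases. Call the last position of a completed phase its \emph{endpoint}. We let $\cM_{j+1}$ stop when the walk returns to an earlier endpoint, or when a phase ends at a cell that occurred in an earlier phase. In either case the current cell has occurred at least $j+1$ times. Besides the memory of $\cM_j$, it stores the nearest endpoint on each side of the walk, and the intervals covered by the completed phases and by the current phase.

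It remains to show that a cell $p$ occurs in at most three phases. Suppose it first occurs in phase $a$ and occurs again after phase $a+2$. Let $w$ and $w'$ be the endpoints of phases $a$ and $a+1$. By symmetry, assume that the walk leaves $w$ to the right. It cannot cross $w$ again, so $p\ge w$ and $w'>w$. All of $[w,p]$ was covered by the end of phase $a$, and the procedure did not stop at $w'$, so $w'>p$. To return to $p$, the walk must leave $w'$ to the left. Phase $a+2$ therefore lies between $w$ and $w'$, where every cell has already occurred. The procedure stops by the end of that phase, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machines}]
The states of the program include the configuration of $R$ and a clock. The program rejects if the time or space bound of $R$ is exceeded.

Suppose $R$ has $h$ heads. We may assume that they move one at a time. Place the reachable parts of the tapes side by side, and use this order at every state. Add to the state the bit last read by each head, and the memory of a copy of $\cM_{k+1}$ that follows each head. A visit reads the corresponding variable, and all other steps are idle. Reject if a monitor stops, which never happens in an actual computation. On any path, each head reads an interval of cells, and it reads each cell at most $3^k$ times. We obtain an $(h3^k,h)$-program.

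Suppose $R$ is oblivious. Its addresses $a_1,a_2,\ldots$ can be computed in logspace by running it with all random bits zero. Add to the state the number $\tau$ of queries made, and reject on any deviation from this sequence. At such a state, order the variables by their first occurrence in $a_{\tau+1},a_{\tau+2},\ldots$, with the remaining variables last. We obtain a $(k,1)$-program.
\end{proof}

\subsection{Tracking Unread Variables}

Fix $c$. A \emph{list} is a linearly ordered set of variables, possibly empty.

\begin{definition}
A \emph{marked program} is a $c$-local program on $X$, together with a partition of $X$ into lists and a set $\Fr(v)\subseteq X$ of \emph{fresh} variables for each state $v$. Sinks have no fresh variables. The program has \emph{level} $\kappa\ge1$ if every reachable state $v$ satisfies:
\begin{enumerate}[label=(F\arabic*)]
\item for each edge $v\to v'$ we have $\Fr(v')\subseteq\Fr(v)$, and if $v$ reads $i$ then $i\notin\Fr(v')$;
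\item every path from $v$ reads each variable outside $\Fr(v)$ at most $\kappa-1$ times.
\end{enumerate}
A list $K$ is \emph{$g$-simple} if, for every reachable $v$, the set $\Fr(v)\cap K$ is a union of at most $g$ intervals of $K$. It is \emph{$g$-anchored} if each such set is the union of a final segment of $K$, possibly empty, and at most $g-1$ intervals.
\end{definition}

All these properties, including locality, are preserved by the following changes:
\begin{itemize}
\item moving the start to a reachable state;
\item redirecting an edge to a new rejecting sink;
\item restricting variables, and deleting them from all orders, lists and fresh sets.
\end{itemize}
Indeed, every path of the new program has the same reads as a path of the old one, apart from deleted variables. No old state becomes reachable, and deleting elements preserves intervals and final segments. We use these facts without further comment.

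\begin{lemma}\label{lem:mark}
A $(\kappa,c)$-program with $\kappa\ge1$ can be converted in logspace into a marked program of level $\kappa$ for the same function, with a single list that is $(c+1)$-simple.
\end{lemma}
\begin{proof}
Let $s$ be the start state, and let the list be $(X,<_s)$. The new states are the pairs $(v,S)$, where $S$ is a union of at most $c$ intervals of this list. There are polynomially many. The start is $(s,\emptyset)$, and reading a variable adds it to $S$. If this would create too many intervals we reject; by locality, that never happens at a reachable state. The state $(v,S)$ keeps the order $<_v$. Unless it is a sink, its fresh set is $X\setminus S$, a union of at most $c+1$ intervals.

Property (F1) is immediate. If $(v,S)$ is reachable, some path from $s$ to $v$ reads all of $S$. So no path from $v$ reads a variable of $S$ more than $\kappa-1$ times, which is (F2).
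\end{proof}

\subsection{Guessing the Last Fresh Variable}

\begin{lemma}\label{lem:pivot}
Let $B$ be a marked program of level $\kappa$ with a $g$-simple list $K$, where $g\ge1$. In logspace one can write $B$ as a sum of at most $n$ marked programs of level $\kappa$. Each is obtained by redirecting edges to a rejecting sink and replacing $K$ by two $g$-anchored lists.
\end{lemma}
\begin{proof}
Let $s$ be the start. If $\Fr(s)\cap K=\emptyset$, then no reachable state has a fresh variable in $K$. We take $B$ itself, with $K$ and an empty list.

Otherwise, for each $\mu\in\Fr(s)\cap K$ define $B^\mu$ as follows. Consider an edge $v\to v'$ with $\mu\in\Fr(v)\setminus\Fr(v')$. Keep it if $\Fr(v')\cap K=\emptyset$ and $\mu$ is the first element of $\Fr(v)\cap K$. Otherwise redirect it to a rejecting sink. All other edges are kept.

Along any computation of $B$, the set $\Fr(v)\cap K$ decreases until it is empty. The computation survives in $B^\mu$ for exactly one $\mu$, namely the first element of the last nonempty set. Hence $B=\sum_\mu B^\mu$.

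In $B^\mu$, replace $K$ by the list of its elements up to and including $\mu$, in increasing order, and the list of its elements after $\mu$, in decreasing order. At a reachable state of $B^\mu$, the set $\Fr(v)\cap K$ is either empty or contains $\mu$. In the latter case, the interval containing $\mu$ meets each new list in a final segment, and at most $g-1$ other intervals remain. So both lists are $g$-anchored.
\end{proof}

\subsection{Cutting Along an Anchored List}

\begin{lemma}\label{lem:cut}
Let $B$ be a marked program of level $\kappa$ with a $g$-anchored list $C=(i_1,\dots,i_q)$, and let $t\in[q]$. Let $u(x)$ be the first state $v$ in the computation on $x$ that reads a variable of $C_t$ or has $C_t\not\subseteq\Fr(v)$. Then:
\begin{enumerate}
\item $u(x)$ does not depend on the variables in $C_t$, and $B(x)=B_{u(x)}(x)$;
\item for every $u$ in the image of this map and every $z$, the program $B_u|_{C_t\la z}$ has level $\kappa$, and its list $C\setminus C_t$ is $(g-1)$-simple.
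\end{enumerate}
\end{lemma}
\begin{proof}
The state $u(x)$ exists because sinks have no fresh variables. No earlier state reads $C_t$, which gives the first item.

The state $u$ is reachable, so $B_u|_{C_t\la z}$ has level $\kappa$. Let $v_0$ be its start. If $u$ reads a variable of $C_t$, then $v_0$ is a successor of $u$, and by (F1) that variable is not fresh at $v_0$. Otherwise $v_0=u$. In both cases $C_t\not\subseteq\Fr(v_0)$, for the fresh sets of $B$. By (F1), the same holds at every state $v$ reachable from $v_0$. Any final segment of $C$ contained in $\Fr(v)$ must therefore lie inside $C_t$. It disappears when $C_t$ is deleted, leaving at most $g-1$ intervals.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The factors of an instance will always share one variable set. The scheme follows a fixed schedule, and the depth of an instance is the number of steps left. For $\kappa=k,k-1,\dots,1$, it performs the following steps.
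\begin{enumerate}
\item Apply Lemma~\ref{lem:mark} to every factor, discarding any old marks. This is a sum with one term.
\item For $g=c+1,c,\dots,1$, perform a round:
\begin{enumerate}
\item Apply Lemma~\ref{lem:pivot} to each list of each factor in turn, and expand the product. This is one sum step. In each child, give all the lists of all the factors distinct names $1,\dots,\Lambda$.
\item For $\ell=1,\dots,\Lambda$, cut along the list named $\ell$, as described below.
\end{enumerate}
\end{enumerate}
Copies of a factor inherit the names of its lists. An instance is valid if it meets the condition for its place in the schedule:
\begin{itemize}
\item Before step 1, every factor is a $(\kappa,c)$-program. At depth $0$ we require this with $\kappa=0$, so the product is constant.
\item Before step 2(a), every factor has level $\kappa$, and all its lists are $g$-simple.
\item Before cut $\ell$, every factor has level $\kappa$, and lists with the same name are identical. In each factor, the lists with names below $\ell$ are $(g-1)$-simple, and the other lists are $g$-anchored.
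\end{itemize}

For cut $\ell$, let $C$ be the list named $\ell$, and let $J$ be the set of factors that have it. The index $u$ ranges over all choices of one state for each factor in $J$. Let $F_{t,u}$ be the product of all the factors, with those in $J$ started at the chosen states. The child $I[t,u,z,z']$ contains two copies of each factor of $F_{t,u}$, one restricted by $C_t\la z$ and the other by $C_t\la z'$. The child $I[z]$ contains two copies of each factor of $I$, both restricted by $C\la z$. Repeating a Boolean factor does not change the product.

Suppose $I$ is valid, and let $u_t(x)$ be the tuple of states that Lemma~\ref{lem:cut} gives for the factors in $J$. It ignores $C_t$, and $\Phi_I(x)=F_{t,u_t(x)}(x)$. For $u$ in its image, that lemma shows that list $\ell$ is $(g-1)$-simple in every factor of $I[t,u,z,z']$ that has it. In $I[z]$, this list is empty. The properties of the other lists are preserved. Lists with the same name stay identical, because the same variables are deleted everywhere. So these children are valid.

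After cut $\Lambda$, all lists are $(g-1)$-simple. After the round with $g=1$, no reachable state has a fresh variable, and (F2) shows that every factor is a $(\kappa-1,c)$-program. The sum steps preserve validity by Lemmas~\ref{lem:mark} and~\ref{lem:pivot}.

A sum keeps the number of factors, and a cut doubles it. A cut creates no new names, so a round that begins with $m$ factors of $p$ lists each has exactly $\Lambda=2pm$ cuts. There are $k(c+1)$ rounds. Thus the length $d$ of the schedule, and the numbers of factors and lists at each step, depend only on $k$ and $c$. In particular, each step has polynomially many summands or indices $u$. The constructions inspect individual states and edges and never test reachability. They therefore run in logspace, on valid and invalid instances alike.
\end{proof}

\section{Unconditional Polynomial-Time Derandomization}

Theorem~\ref{thm:poly} follows from Proposition~\ref{prop:machines} and the next statement. With polynomial time available, we can build a good sample one coordinate at a time.

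\begin{theorem}
For constants $k,c$, given a $(k,c)$-program $B$ and $\theta\in(0,1)$, one can compute $\E[B]$ to within $\pm\theta$ in deterministic time $(N/\theta)^{O(1)}$.
\end{theorem}
\begin{proof}
We give a recursive procedure that always returns a number in $[0,1]$, truncating if necessary, and is accurate on valid instances. At depth $0$, evaluate $\Phi_I$ at any point. At a sum, estimate each child to within $\theta/M$ and add the results.

At a cut, put $\eta=(\theta/(2M^2))^2$ and $m=\lceil3M/\eta\rceil$. We build $Z=\{z_1,\dots,z_m\}$ from all-zero strings by choosing coordinate $i_t$ of every string, for $t=q,\dots,1$. At stage $t$, recursively compute estimates
\[
\Gamma_{u,b}(a,a')\quad\text{of}\quad\E\big[\Phi_{I[t,u,z_a^{t,b},z_{a'}^{t,b}]}\big]
\]
with accuracy $\eta$, for all $u,b$ and $a,a'\in[m]$. These expectations depend only on coordinates that are already chosen. For $\sigma\in\{\pm1\}^m$, let
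\[
Q_{u,b}(\sigma)=m^{-2}\sum_{a,a'}\sigma_a\sigma_{a'}\Gamma_{u,b}(a,a').
\]
If the signs are uniform and four-wise independent, at most $3m^2$ products of four signs have nonzero expectation. Hence $\E_\sigma\sum_{u,b}Q_{u,b}(\sigma)^2\le6M/m^2\le\eta^2$. Searching a four-wise independent space of size $m^{O(1)}$, we find $\sigma$ with $|Q_{u,b}(\sigma)|\le\eta$ for all $u,b$. Set coordinate $i_t$ of $z_a$ to $0$ if $\sigma_a=1$, and to $1$ otherwise.

If $I$ is valid, \eqref{eq:square} now gives $\E[\Delta_{t,u,b}^2]\le2\eta$ for every $u$ in the image of $u_t$. Later stages do not change $\Delta_{t,u,b}$. Finally, estimate each $\E[\Phi_{I[z_a]}]$ to within $\eta$ and return the average. By Lemma~\ref{lem:hybrid}, the error is at most $M^2\sqrt{2\eta}+\eta\le\theta$. Each call makes polynomially many calls with polynomially smaller error, and the depth is constant.
\end{proof}

\section{Black-Box Derandomization}

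The following theorem, with Proposition~\ref{prop:machines}, gives Theorem~\ref{thm:prgintro}. The generator depends on neither the program nor its orders.

\begin{theorem}\label{thm:prg}
Fix $k,c$, and let $d$ be as in Theorem~\ref{thm:decomp}. There is a generator with seed length $O(\log(nw/\theta)\cdot\log^{2d}n)$, computable in space linear in this length, that fools every $(k,c)$-program with $n$ variables and $w$ states with error at most $\theta$.
\end{theorem}

Fix $M=(nw)^{O(1)}$ as before. We first express the decomposition in terms of functions. A Boolean function $\Phi$ has \emph{height} $0$ if it is constant. It has height $j\ge1$ if one of the following holds:
\begin{itemize}
\item It is a sum of at most $M$ functions of height $j-1$.
\item There are a list $C$, Boolean functions $F_{t,u}$, and maps $u_t$ that ignore $C_t$ and take at most $M$ values, with $\Phi(x)=F_{t,u_t(x)}(x)$. All the functions $\Phi|_{C\la z}$, and all the functions $F_{t,u}|_{C_t\la z}\cdot F_{t,u}|_{C_t\la z'}$ with $u$ in the image of $u_t$, have height $j-1$.
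\end{itemize}
By Theorem~\ref{thm:decomp}, our programs have height $d$.

Let $\chi_\alpha(x)=(-1)^{\sum_{i\in\alpha}x_i}$. A \emph{$j$-test} is a function $\pm\Phi\chi_\alpha$ with $\Phi$ of height $j$. If a map $\sigma$ keeps, negates or fixes each coordinate, then $\sigma(x[A\la z])=\sigma(x)[A\la\sigma(z)]$. It follows by induction that composing with $\sigma$ preserves height, and hence takes $j$-tests to $j$-tests.

\begin{lemma}\label{lem:round}
Let $r\ge1$, and let $Y,T,U$ be independent random strings in $\zo^n$. Suppose that $Y$ fools all $(j-1)$-tests with error $\eta=2^{-r}n^{-2r}$, that $T$ has $r$-wise independent uniform bits, and that $U$ is uniform. Then $V=Y\oplus(T\wedge U)$ fools all $j$-tests with error at most $3nM2^{-r/2}$.
\end{lemma}
\begin{proof}
Let $f=\Phi\chi_\alpha$. For fixed $T$ and $U$, the string $V$ is a shift of $Y$, so it fools $(j-1)$-tests with error $\eta$. If $\Phi$ is a sum, the error is thus at most $M\eta$.

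Otherwise, take the Fourier expansion of $f$ in the variables of $C$. Let $f_{\rm low}$ be the part of degree less than $r$, so that $\E[f_{\rm low}]=\E[f]$. It has at most $n^r$ terms $\chi_\beta(x)\E_z[\chi_\beta(z)f(x[C\la z])]$, with $z$ uniform. Each term is an average of $(j-1)$-tests. Hence $V$ fools $f_{\rm low}$ with error $n^r\eta$.

Group the remaining terms by their last $r$ variables in the order of $C$. Define
\[
\mathcal B_t=\{\beta\subseteq C_t: i_t\in\beta,\ |\beta|=r\},\qquad
f_{t,u,\beta}(x)=\E_z\big[\chi_\beta(z)\,(F_{t,u}\chi_\alpha)(x[C_t\la z])\big].
\]
The group of $\beta\in\mathcal B_t$ sums to $\chi_\beta(x)\E_z[\chi_\beta(z)f(x[C_t\la z])]$. Since $u_t$ ignores $C_t$,
\[
f(x)=f_{\rm low}(x)+\sum_t\sum_{\beta\in\mathcal B_t}\chi_\beta(x)f_{t,u_t(x),\beta}(x).
\]
Fix $t$, substitute $x=V$, and average over the bits of $U$ in $C_t$. These bits affect only $\chi_\beta(V)$, whose average is $\mathbf 1[T|_\beta=0]\chi_\beta(Y)$. So the $t$-th summand has expectation at most $\sum_u\E|A_u|$ in absolute value, where $u$ ranges over the image of $u_t$ and
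\[
A_u=\sum_{\beta\in\mathcal B_t}\mathbf 1[T|_\beta=0]\,\chi_\beta(Y)f_{t,u,\beta}(V).
\]
For fixed $T$ and $U$, the square $A_u^2$ is a sum of at most $n^{2r}$ averages of $(j-1)$-tests in $Y$. Making $Y$ uniform therefore changes $\E[A_u^2]$ by at most $n^{2r}\eta=2^{-r}$. For uniform $Y$ the cross terms vanish, because $f_{t,u,\beta}$ ignores $C_t$. By Parseval's identity, the other terms sum to
\[
2^{-r}\E_x\sum_{\beta\in\mathcal B_t}f_{t,u,\beta}(x)^2\le2^{-r}.
\]
Thus $\E|A_u|\le2^{(1-r)/2}$, and the total error is at most $n^r\eta+nM2^{(1-r)/2}\le3nM2^{-r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prg}]
We show by induction on $j\le d$ that $j$-tests can be fooled with any error $\theta$ using seed length $O(\lambda\log^{2j}n)$, where $\lambda=\log(nM/\theta)$. For $j=0$ we use a small-bias generator, which fools all parities with seed length $O(\log(n/\theta))$~\cite{NN93}.

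For $j\ge1$, let $\rho=2\lceil\log_2 n\rceil$. Let $V_0$ have $r$-wise independent uniform bits, and put $V_a=Y_a\oplus(T_a\wedge V_{a-1})$ for $a=1,\dots,\rho$. Here all $Y_a,T_a$ are independent and as in Lemma~\ref{lem:round}. The output is $V_\rho$.

The string $V_0$ affects only coordinates where every $T_a$ is $1$. The probability that there are $r$ or more such coordinates is at most $n^r2^{-\rho r}\le n^{-r}$. So making $V_0$ uniform changes the expectation of a test by at most $2n^{-r}$. Now make $V_1,\dots,V_\rho$ uniform in turn. When $Y_{a'},T_{a'}$ are fixed for all $a'>a$, a $j$-test of $V_\rho$ is a $j$-test of $V_a$, and Lemma~\ref{lem:round} applies. The total error is at most $2n^{-r}+3\rho nM2^{-r/2}$, which is at most $\theta$ for some $r=O(\lambda)$.

We have $\log(nM/\eta)=O(\lambda\log n)$. By induction, each $Y_a$ needs $O(\lambda\log^{2j-1}n)$ seed bits. The strings $V_0$ and $T_a$ need $O(\lambda\log n)$ bits each, using polynomials of degree less than $r$ over a field of characteristic two. Summing over the $\rho$ rounds gives the claimed length. Each output bit is computed directly from these components, in space linear in the seed length.
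\end{proof}

\end{document}
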